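\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\sA}{{\mathscr A}}
\newcommand{\sB}{{\mathscr B}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\sW}{{\mathscr W}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fC}{{\mathfrak C}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
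\newtheorem{cor}[prop]{Corollary}

\numberwithin{equation}{section}

\title[Residue of projections on noncommutative tori and groupoids]
{The residue of projections on noncommutative tori and Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the noncommutative residue vanishes on every
pseudodifferential projection of order zero over a noncommutative
torus. Consequently the eta function of every self-adjoint elliptic
operator on such a torus is regular at the origin.

This is a case of a theorem on Lie groupoids with coefficients in a
$C^*$-algebra. The theorem also covers measured foliations, and it
removes the restriction to odd dimensions from a result of Seiler and
Strohmaier on projective operators. It fails for projections of order
one.
\end{abstract}

\maketitle

\section{Introduction}

Connes \cite{Co80} associated a pseudodifferential calculus with every
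action of $\R^n$ on a $C^*$-algebra. The main example is the
noncommutative torus, generated by unitaries $U_1,\dots,U_n$ with
$U_kU_j=e^{2\pi i\theta_{jk}}U_jU_k$, where $\theta$ is a real
skew-symmetric matrix. The action is $\alpha_y(U_j)=e^{iy_j}U_j$.

Let $\sA_\theta$ be the algebra of smooth elements, $\tau$ its
canonical trace, and $\delta_j=-i\partial_{y_j}\alpha_y|_{y=0}$. A
classical pseudodifferential operator ($\psi$do) of order $m$ on
$\sA_\theta^N$ has a symbol $a\sim a_m+a_{m-1}+\cdots$, where
$a_j(\xi)$ is a matrix over $\sA_\theta$, homogeneous of degree $j$ in
$\xi\in\R^n\setminus0$. Symbols compose by the rule
\begin{equation}\label{eq:connes}
 a\# b=\sum_\beta\frac1{\beta!}\,\partial_\xi^\beta a\;\delta^\beta b .
\end{equation}
Fathizadeh and Wong \cite{FW11} for $n=2$, and L\'evy, Neira Jim\'enez
and Paycha \cite{LNP16} in general, showed that
\begin{equation}\label{eq:ncres}
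 \Res(a)=\int_{|\xi|=1}(\tr\otimes\tau)\big(a_{-n}(\xi)\big)\,dS(\xi)
\end{equation}
is a trace on the operators of integer order; see also \cite{Po20}. It
is the counterpart of Wodzicki's noncommutative residue.

On a closed manifold the residue of a $\psi$do projection of order zero
vanishes \cite{Wo84}. This fact underlies the definition of the eta
invariant. If $D$ is self-adjoint and elliptic of order $m>0$, with
positive spectral projection $\Pi$, then the eta function
$\eta(D,s)=\sum_{\lambda\ne0}\operatorname{sign}(\lambda)|\lambda|^{-s}$
satisfies
\begin{equation}\label{eq:etapole}
 \eta(D,s)=\frac{2\Res(\Pi)}{ms}+O(1),\qquad s\to0 .
\end{equation}
That the pole is absent was proved by Atiyah, Patodi and Singer
\cite{APS76} in odd dimensions and by Gilkey \cite{Gi81} in even
dimensions. The statement is global, since the residue density need not
vanish \cite{Gi79}.

Formula \eqref{eq:etapole} also holds on noncommutative tori, and one
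may ask whether the pole is absent there. The best result we know of is
due to Fathi and Khalkhali \cite{FK15}, who proved regularity for
certain families of Dirac operators on the noncommutative $3$-torus. We
answer the question for all $n$, all $\theta$ and all operators.

\medskip

The same question arises in two other calculi. For the projective
$\psi$dos of Mathai, Melrose and Singer \cite{MMS06}, Seiler and
Strohmaier \cite{SS10} proved that the residue of a projection vanishes
in odd dimensions. On measured foliations, eta invariants have been
constructed for Dirac operators \cite{Ra93}, where regularity holds for
local reasons.

We treat all three at once. Theorem \ref{thm:main} says that on a Lie
groupoid with closed base, and with coefficients in a $C^*$-algebra,
\emph{the residue density of a projection of order zero is the
divergence of an invariant vector field}. No assumption is made on the
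dimension, on orientability, or on the $K$-theory of the coefficients.
The consequences are collected in Section \ref{sec:eta}. The assumption
on the order is needed: Proposition \ref{prop:orderone} gives a
projection of order one on the circle with residue $1/2\pi i$.

\medskip

Our plan is the one Gaarde \cite{Ga07} used for Boutet de Monvel's
calculus. One regards the residue as a homomorphism on the $K_0$-group
of a $C^*$-completion, represents generators by explicit projections,
and transfers these to a closed manifold, where the answer is known.
With noncommutative coefficients we transfer jets of connections, by
substituting matrices for their components.

The use of Dirac operators as generators in odd dimensions goes back to
\cite{APS76} and is also the method of \cite{SS10}. Changing the parity
of the dimension by a product with a circle is likewise classical, see
\cite{Gi95}. We carry it out within the algebra of classical symbols,
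by means of the quantized Bott projection familiar from \cite{ENN96},
\cite{Fe96}. The role of Planck's constant is played by a symbol of
order $-1$ that commutes with the given projection.

Throughout, a projection is an idempotent; it need not be self-adjoint.

\section{Preliminaries and notation}

We fix the following data.
\begin{itemize}
\item A Lie groupoid $\G$ over a closed manifold $M$, with source and
range maps $\mathsf s$, $\mathsf r$. The fibres
$\G_x=\mathsf s^{-1}(x)$ are Hausdorff manifolds of dimension
$n\ge1$.
\item A strongly continuous action $\alpha$ of a Lie group $H$ on a
unital $C^*$-algebra $\fA$, and a smooth homomorphism $\rho:\G\to H$.
We write $\sA$ for the Fr\'echet algebra of smooth vectors.
\item A continuous $H$-invariant trace $\tau:\sA\to\C$, not necessarily
positive. On the matrix algebras $\M_k(\sA)$ we write $\tau$ for
$\tr\otimes\tau$.
\end{itemize}
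Let $L=\ker d\mathsf s|_M$ be the Lie algebroid. Its sections are the
right-invariant vector fields along the fibres. We choose a metric on
$L$, which gives right-invariant Riemannian metrics on the $\G_x$, and
denote by $S$ the unit sphere bundle of $L\cong L^*$.

A \emph{projective bundle} $E$ of rank $k$ is given by an open cover
$(U_i)$ of $M$ and smooth maps
$g_{ij}=g_{ji}^{-1}:U_i\cap U_j\to GL_k(\C)$, with $g_{ii}=1$, such
that the products $g_{ij}g_{jl}g_{li}$ are locally constant scalars.
Connections on $E$ are defined by the usual transformation law, and
exist by a partition of unity. The bundle $\End E$ is an ordinary
bundle of matrix algebras; we give it a $C^*$-structure by reducing its
structure group to $PU(k)$. Every bundle of matrix algebras arises in
this way, as one sees by lifting transition functions to $SL_k(\C)$.

\medskip

A \emph{symbol} of order $m\in\Z$ on an $n$-manifold is given in each
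chart by a formal series $a=\sum_{j\le m}a_j(y,\xi)$. Here $a_j$ is
smooth for $\xi\ne0$, positively homogeneous of degree $j$, and takes
values in $\M_k(\sA)$. Symbols transform under changes of coordinates
by the usual formula, and their product is
\begin{equation}\label{eq:prod}
 a\# b=\sum_\beta\frac{(-i)^{|\beta|}}{\beta!}\,
 \partial_\xi^\beta a\;\partial_y^\beta b .
\end{equation}
This product is associative and independent of coordinates. Indeed, at
a given point and in a given degree, these are multilinear identities
between finite jets. They hold for scalar symbols times constant
elements of $\M_k(\sA)$, and hence in general. We mostly write $ab$ for
$a\#b$.

Consider smooth families $a=(a^x)_{x\in M}$ of symbols on the fibres
$\G_x$ that are \emph{equivariant}:
\begin{equation}\label{eq:equiv}
 R_\gamma^*\,a^{\mathsf s(\gamma)}
 =\alpha_{\rho(\gamma)}^{-1}\big(a^{\mathsf r(\gamma)}\big),
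 \qquad\gamma\in\G ,
\end{equation}
where $R_\gamma$ is right translation. For $\fA=\C$ these are the
symbols of the calculus in \cite{NWX99}. Condition \eqref{eq:equiv}
makes sense on $\mathsf r^{-1}(U)$ for every open $U\subset M$. An
element of $\sS^m(E)$ is a collection of such families of order $m$,
one on each $\mathsf r^{-1}(U_i)$, related on overlaps by conjugation
with $g_{ij}\circ\mathsf r$. Put $\sS(E)=\bigcup_m\sS^m(E)$, so that
$\M_N(\sS(E))=\sS(E\otimes\C^N)$. A section $f$ of $\End E\otimes\sA$
is identified with the multiplication symbol
$\gamma\mapsto\alpha_{\rho(\gamma)}^{-1}f(\mathsf r(\gamma))$.

Evaluating a symbol at each point in normal coordinates and a
synchronous frame centred there identifies it with a formal series of
homogeneous sections over the cotangent bundle \cite{Wi80}. This
identification is natural, and so respects \eqref{eq:equiv}. In
particular $\sS^0(E)$ is a Fr\'echet algebra, and the principal symbol
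$\sigma$ induces an isomorphism
\begin{equation}
 \sS^0(E)/\sS^{-1}(E)\cong\sB(E):=C^\infty(S;\End E\otimes\sA).
\end{equation}

\medskip

The \emph{residue density} of a symbol is
\begin{equation}\label{eq:res}
 \res(a)=(2\pi)^{-n}\Big(\int_{|\xi|=1}\tau\big(a_{-n}(y,\xi)\big)\,
 dS(\xi)\Big)|dy| ,
\end{equation}
with the Euclidean sphere of the chart. It is Wodzicki's density of the
scalar symbol $\tau(a)$, and therefore independent of coordinates.
Recall that
\begin{equation}\label{eq:stokes}
 \int_{|\xi|=1}\partial_{\xi_j}f\,dS=0
 \quad\text{if $f$ is homogeneous of degree $1-n$.}
\end{equation}
This gives $\res(ua)=\res(au)$ for every multiplication symbol $u$, so
\eqref{eq:res} is also independent of the trivialization of $E$. Note
that $\res(u)=0$.

As $\tau$ is invariant, $\res$ maps $\sS(E)$ into the space $\Omega$ of
smooth right-invariant densities along the fibres. Let
$\sD\subset\Omega$ be the linear span of the Lie derivatives
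$\mathcal L_X\omega$, with $X\in C^\infty(M;L)$ and $\omega\in\Omega$.
Since $\mathcal L_X(f\omega)=\mathcal L_{fX}\omega$, the elements of
$\sD$ are the divergences of invariant vector fields, multiplied by the
Riemannian density. If $\nu$ is a continuous linear functional on
$\Omega$ that vanishes on $\sD$, we write $\Res=\nu\circ\res$. The
three calculi of the introduction are obtained as follows.
\begin{itemize}
\item[(a)] $M$ is a point, $\G=H=\R^n$ and $\rho(y)=-y$. Then
$a(y,\xi)=\alpha_y(a(0,\xi))$, formula \eqref{eq:prod} becomes
\eqref{eq:connes}, and $\sD=0$. The choice $\nu(|dy|)=(2\pi)^n$ gives
\eqref{eq:ncres}.
\item[(b)] $\G=M\times M$, $\fA=\C$ and $\nu=\int_M$. Then $\sS(E)$ is
the algebra of symbols of projective $\psi$dos.
\item[(c)] $\G$ is the holonomy groupoid of a foliation of $M$,
$\fA=\C$, and $\nu$ integrates leafwise densities against an invariant
transverse measure.
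\end{itemize}

\begin{lemma}\label{lem:trace}
For $a,b\in\sS(E)$ we have $\res[a,b]\in\sD$.
\end{lemma}

\begin{proof}
For a scalar function $f$ on a fibre put $Tf=\res[fa,b]$. This defines
a smooth right-invariant family of differential operators from
functions to densities. Its principal symbol is a density-valued
section of a symmetric power of $L$. By induction on the order we can
therefore write $T$ as a finite sum
\begin{equation}
 Tf=f\omega_0+\sum_{|I|\ge1}
 \mathcal L_{X_{i_1}}\cdots\mathcal L_{X_{i_l}}(f\omega_I),
\end{equation}
where the $X_i$ generate $C^\infty(M;L)$ as a module and
$\omega_0,\omega_I\in\Omega$.

Suppose $f$ has compact support in a chart. Integrate by parts in $y$,
and in $\xi$ by means of \eqref{eq:stokes}. This turns each term
$\tau(\partial_\xi^\beta(fa)\,\partial_y^\beta b)$ into
$\tau(\partial_y^\beta(fa)\,\partial_\xi^\beta b)
=\tau(\partial_\xi^\beta b\;\partial_y^\beta(fa))$. Hence
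$\int f\omega_0=\int Tf=0$. It follows that $\omega_0=0$, and so
$\res[a,b]=T1\in\sD$.
\end{proof}

Power series in elements of $\sS^{-1}(E)$ converge degree by degree.
Thus a symbol with invertible principal part is invertible. If $a$ has
order zero and $\sigma(a)$ is a projection, then
\begin{equation}\label{eq:lift}
 \tfrac12+\big(a-\tfrac12\big)\big(1+4(a^2-a)\big)^{-1/2}
\end{equation}
is a projection with the same principal symbol. Two projections $p,p'$
of order zero with $\sigma(p)=\sigma(p')$ are conjugate by
$pp'+(1-p)(1-p')$. Hence $K_0(\sS^0(E))\cong K_0(\sB(E))$.

The algebra $\sB(E)$ is dense in the $C^*$-algebra
$\fB(E)=C(S;\End E)\otimes\fA$, and it and its matrix algebras are
closed under holomorphic functional calculus. The inclusion therefore
induces an isomorphism on $K_0$ \cite{Bla98}. By Lemma \ref{lem:trace}
we obtain a homomorphism
\begin{equation}\label{eq:resstar}
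 \res_*:K_0(\fB(E))\to\Omega/\sD,\qquad
 \res_*[\sigma(p)]_0=\res(p)+\sD ,
\end{equation}
where $p$ is any projection in $\M_N(\sS^0(E))$. We shall prove that
$\res_*=0$. Since $\Omega/\sD$ is a complex vector space, it is enough
to do so on a set of rational generators.

\section{K-theory and the residue}

We begin with odd $n$. Let $\Cl$ be the complex Clifford bundle of $L$,
with the convention $v^2=|v|^2$, and put $E'=\Cl\otimes E$. The algebra
\[
 \fC=C(M;\Cl\otimes\End E)\otimes\fA
\]
acts on $E'\otimes\fA$ by left multiplication. This action commutes
with right Clifford multiplication by $\xi$, which we denote by
$c(\xi)$. So we have a $*$-homomorphism
\begin{equation}\label{eq:phi}
 \phi:\fC\to\fB(E'),\qquad
 \phi(e)(\xi)=\tfrac12\big(1+c(\xi)\big)e .
\end{equation}

\begin{lemma}\label{lem:gen}
If $n$ is odd, $\phi$ induces an isomorphism
$K_*(\fC)\otimes\Q\to K_*(\fB(E'))\otimes\Q$.
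\end{lemma}

\begin{proof}
The map $\phi$ is $C(M)$-linear. Triangulate $M$ and filter both
algebras by the skeleta. Over a simplex the bundles are trivial. By the
six-term sequence and the five lemma it thus suffices to treat the case
where $M$ is a point and $E=\C$.

Then $\Cl$ is a sum of two matrix algebras and $S=S^{n-1}$ has even
dimension. By Bott periodicity, $\phi_*$ is the tensor product of the
identity of $K_*(\fA)$ with a map
\[
 \Z^2=K_0(\Cl)\to K^0(S^{n-1})=\Z^2 .
\]
This map sends the two irreducible Clifford modules to their
$+1$-eigenbundles for Clifford multiplication by $\xi$. For $n\ge3$
these are the half-spinor bundles of the sphere, which have the same
rank and opposite nonzero top Chern characters. For $n=1$ they are the
classes of the two points. In both cases they form a rational basis.
\end{proof}

The classes given by Lemma \ref{lem:gen} will be represented by means
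of Dirac operators. Let $D$ be a symbol of order one such that $D^2$
has the scalar principal symbol $|\xi|^2$. Solving degree by degree, we
find a unique square root $|D|$ of $D^2$ with principal symbol $|\xi|$.
It commutes with every symbol $a$ that commutes with $D^2$. Indeed,
$b=[a,|D|]$ satisfies $b|D|+|D|b=0$, so $b$ has no nonzero leading
term. In particular $(D|D|^{-1})^2=1$.

From the theory on closed manifolds we use the following result of
Bismut and Freed \cite[Theorem 2.4]{BF86}. Let $D$ be the Dirac
operator of a closed odd-dimensional spin manifold, twisted by a
Hermitian bundle with a unitary connection. Then the pointwise trace of
the kernel of $De^{-tD^2}$ on the diagonal is $O(t^{1/2})$ as $t\to0$.
By the Mellin transform, the pointwise trace of the kernel of
$D|D|^{-s-1}$ has no pole at $s=0$. In other words,
\begin{equation}\label{eq:BF}
 \res\big(D|D|^{-1}\big)=0\quad\text{at every point.}
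\end{equation}

To carry this over to coefficients in $\sA$, consider a ball
$U\subset\R^n$ with a Riemannian metric and an orthonormal frame
$(v_j)$. Let $\Sigma$ be an irreducible Clifford module, with Clifford
multiplication $c_0$, and let $\nabla^\Sigma$ be the spin connection on
$U\times\Sigma$. For a one-form $\omega$ with values in $\M_l(\sA)$ put
\begin{equation}
 D_\omega=-i\sum_jc_0(v_j)\big(\nabla^\Sigma_{v_j}+\omega(v_j)\big).
\end{equation}

\begin{lemma}\label{lem:dirac}
Let $n$ be odd, and let $f\in C^\infty(U;\M_l(\sA))$ be a projection
with $df+[\omega,f]=0$. Then $\res(fD_\omega|D_\omega|^{-1})=0$ on $U$.
\end{lemma}

\begin{proof}
Fix $y_0\in U$ and put $f_0=f(y_0)$. The function
$u=ff_0+(1-f)(1-f_0)$ is invertible near $y_0$, and $u^{-1}fu=f_0$.
Conjugation by $u$ preserves the residue density and replaces $\omega$
by $u^{-1}\omega u+u^{-1}du$. So we may assume that $f=f_0$ is
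constant. It then commutes with all the derivatives
$X_{j\beta}=\partial^\beta\omega_j(y_0)$ of the components of $\omega$.

The recursions that define $|D_\omega|$ and its inverse involve only
products, derivatives, and division by the scalar $|\xi|$. Hence each
homogeneous term of $D_\omega|D_\omega|^{-1}$ is a finite sum of words
in the derivatives of the $\omega_j$, with $\End\Sigma$-valued
coefficients that depend only on the metric and the frame. Integrating
over the sphere and taking the trace over $\Sigma$, we get
\begin{equation}\label{eq:Theta}
 \res\big(f_0D_\omega|D_\omega|^{-1}\big)(y_0)
 =\tau\big(f_0\,\Theta(X_{j\beta})\big)\,|dy| .
\end{equation}
Here $\Theta$ is a complex polynomial in finitely many noncommuting
variables, and it does not depend on the coefficient algebra.

Now extend the germ of the metric at $y_0$ to the closed spin manifold
$S^n$. Any finite collection of skew-Hermitian $N\times N$ matrices
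$X_{j\beta}$ occurs in the jet at $y_0$ of a unitary connection on
$S^n\times\C^N$. By \eqref{eq:BF}, $\tr\Theta(X_{j\beta})=0$ for all
such matrices. The same then holds for all complex matrices, as the
expression is a polynomial in their entries.

By Lemma \ref{lem:words}, $\Theta$ is a sum of commutators. Since
$b\mapsto\tau(f_0b)$ is a trace on the commutant of $f_0$, the right
hand side of \eqref{eq:Theta} is zero.
\end{proof}

\begin{prop}\label{prop:odd}
If $n$ is odd, then $\res(p)\in\sD$ for every projection
$p\in\sS^0(E)$.
\end{prop}

\begin{proof}
The unit of $\Cl$ makes $E$ a direct summand of $E'$, so it suffices to
show that $\res_*$ vanishes on $K_0(\fB(E'))$. By Lemma \ref{lem:gen}
we need only consider the classes $[\phi(e)]_0$, where $e$ is a
projection in $\M_N(\fC)$. By holomorphic functional calculus we may
take $e$ smooth, with coefficients in $\sA$.

On each fibre, the Levi-Civita connection and a connection on $E$ give
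a connection $\nabla$ on $\mathsf r^*E'\otimes\C^N$. Put
\begin{equation}
 \nabla^e=\nabla+(2e-1)(\nabla e),\qquad
 D=-i\sum_jc(v_j)\nabla^e_{v_j},
\end{equation}
where $(v_j)$ is a local orthonormal frame. Then $e$ is parallel for
$\nabla^e$. So is $c$, because $(2e-1)(\nabla e)$ acts by left
multiplication. The construction is equivariant, so $D$ belongs to
$\M_N(\sS^1(E'))$. It commutes with $e$ and has principal symbol
$c(\xi)$. Therefore
\begin{equation}
 \Pi=\tfrac12\,e\big(1+D|D|^{-1}\big)
\end{equation}
is a projection with $\sigma(\Pi)=\phi(e)$.

We compute its residue density on a small ball in a fibre, using the
frame $(v_j)$ and a trivialization of $E$. The two irreducible Clifford
modules are $(\Sigma,\pm c_0)$. So the fibre of $E'\otimes\C^N$ can be
written as $\Sigma\otimes\C^l$, with $c=c_0\otimes\varepsilon$ for a
constant involution $\varepsilon$. The commutant of $c$ in
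$\End\Sigma\otimes\M_l(\sA)$ consists of the elements of $\M_l(\sA)$
that commute with $\varepsilon$. Both $e$ and the form
$\omega=\nabla^e-\nabla^\Sigma$ take values in this commutant. Thus
$D=\varepsilon D_\omega$, the projections
$e_\pm=\frac12e(1\pm\varepsilon)$ are parallel, and
\begin{equation}
 eD|D|^{-1}=(e_+-e_-)D_\omega|D_\omega|^{-1}.
\end{equation}
Lemma \ref{lem:dirac} and $\res(e)=0$ give $\res(\Pi)=0$. Hence
$\res_*[\phi(e)]_0=0$.
\end{proof}

To reach even $n$ we add one dimension. Let $\T=\R/\Z$, and let $\G'$
be the product of $\G$ with the pair groupoid of $\T$. Its fibres are
$\G_x\times\T$. We pull back $\rho$ and $E$, and write $\sS'$, $\#'$,
$\res'$, $\sD'$ for the objects attached to $\G'$. The variable in $\T$
is $t$, and its covariable is $\zeta$.

Let $\sW=C_c^\infty(\T\times\R)[[\hbar]]$, with coordinates $(t,u)$ on
the cylinder and with the product
\begin{equation}\label{eq:moyal}
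 f*g=\sum_{k\ge0}\frac{(-i\hbar)^k}{k!}\,
 \partial_u^kf\;\partial_t^kg .
\end{equation}

\begin{lemma}\label{lem:susp}
Let $p\in\sS^0(E)$ be a projection. Let $q\in\sS^1(E)$ commute with $p$
and have a positive scalar principal symbol. There is a homomorphism
$\Phi:\sW\to\sS'^{\,0}(E)$ such that, for $f=\sum_j\hbar^jf_j$,
\begin{equation}\label{eq:susp}
 \int_\T\res'\Phi(f)=\sum_{j=0}^{n+1}
 \Big(\frac1{2\pi}\iint f_j\,dt\,du\Big)\res\big(pq^{1-j}\big).
\end{equation}
\end{lemma}

\begin{proof}
We work with formal series of functions of $(y,t,\xi,\zeta)$ that are
homogeneous in $(\xi,\zeta)$ and defined for $\xi\ne0$. They include
the elements of $\sS(E)$. Juxtaposition will denote the product
\eqref{eq:prod} with $(t,\zeta)$ as parameters, so that
\begin{equation}\label{eq:prodprime}
 a\,\#'\,b=\sum_{k\ge0}\frac{(-i)^k}{k!}
 (\partial_\zeta^ka)(\partial_t^kb).
\end{equation}
Put $h=q^{-1}$ and $z=\zeta h$. Then $z$ has order zero, and its
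leading term $z_0=\zeta/\sigma(q)$ is real and scalar.

We first define smooth functions of $z$. For a polynomial $f$ and a
constant $\lambda$ we have
$f(z)=\sum_lf^{(l)}(\lambda)(z-\lambda)^l/l!$. The term of degree $-j$
in $(z-\lambda)^l$ is a sum of pointwise products of $l$ factors, each
a derivative of a homogeneous term of $z-\lambda$. By \eqref{eq:prod},
all but at most $2j$ of these factors are the undifferentiated function
$z_0-\lambda$. For $l>2j$ the term therefore vanishes wherever
$z_0=\lambda$. Choosing $\lambda$ at each point to be the value of
$z_0$, we find
\begin{equation}\label{eq:calc}
 f(z)_{-j}=\sum_{l\le2j}c_{jl}\cdot f^{(l)}(z_0),
\end{equation}
where $c_{jl}$ is smooth, homogeneous of degree $-j$, and independent
of $f$.

For $f\in C^\infty(\T\times\R)$ we take \eqref{eq:calc} as the
definition of $f(z)$, reading $f^{(l)}(z_0)$ as
$\partial_u^lf(t,z_0)$. Then $f(z)$ is equivariant, transforms
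correctly under changes of charts and trivializations, commutes with
$p$ and $h$, and satisfies
\begin{equation}\label{eq:rules}
\begin{gathered}
 f(z)g(z)=(fg)(z),\\
 \partial_\zeta\big(f(z)\big)=h\,(\partial_uf)(z),\qquad
 \partial_t\big(f(z)\big)=(\partial_tf)(z).
\end{gathered}
\end{equation}
Indeed, at a given point and in a given degree, each of these
assertions involves only finite jets of $f$ and $g$ at $(t,z_0)$, and
each is true for polynomials.

If $f$ has compact support, $f(z)$ vanishes for $|\zeta|\ge C|\xi|$.
It then extends by zero across $\xi=0$, $\zeta\neq0$, to an element of
$\sS'^{\,0}(E)$, and so does $ph^jf(z)$ for $j\ge0$. Define
\begin{equation}
 \Phi\Big(\sum_j\hbar^jf_j\Big)=\sum_jp\,h^jf_j(z).
\end{equation}
The sum is finite in each degree. By \eqref{eq:moyal},
\eqref{eq:prodprime}, \eqref{eq:rules} and $p^2=p$, the map $\Phi$ is a
homomorphism.

It remains to compute the residue. If $a\in\sS'(E)$ vanishes for
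$|\zeta|\ge C|\xi|$, termwise integration in $\zeta$ gives an element
of $\sS(E)$, each degree being raised by one. Integrating $a_{-n-1}$
over the region $1\le|\xi|\le2$ in two ways shows that its integral
over $S^n$ equals the integral of $\int a_{-n-1}\,d\zeta$ over
$S^{n-1}$. Hence
\begin{equation}\label{eq:push}
 \res'(a)=\frac1{2\pi}\res\Big(\int_\R a\,d\zeta\Big)|dt| .
\end{equation}
For $f\in C_c^\infty(\T\times\R)$ put
$g(t,u)=\int_{-\infty}^uf(t,u')\,du'$. The symbol $g(z)$ is zero where
$z_0$ is large and negative, and it is the scalar $\int f\,du$ where
$z_0$ is large and positive. By \eqref{eq:rules},
\[
 h\int_\R f(z)\,d\zeta=\int_\R\partial_\zeta\big(g(z)\big)\,d\zeta
 =\int_\R f\,du .
\]
Thus $\int ph^jf(z)\,d\zeta=(\int f\,du)\,pq^{1-j}$. Inserting this in
\eqref{eq:push} gives \eqref{eq:susp}; the terms with $j>n+1$ have
order too low to contribute.
\end{proof}

\begin{thm}\label{thm:main}
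For every $n\ge1$, every projective bundle $E$ and every projection
$p\in\sS^0(E)$, the residue density $\res(p)$ belongs to $\sD$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:odd} we may assume that $n$ is even. Choose
$q_0\in\sS^1(E)$ with principal symbol $|\xi|$, and put
\[
 q=pq_0p+(1-p)q_0(1-p).
\]
This symbol commutes with $p$ and again has principal symbol $|\xi|$.
For $\lambda>0$ let $\Phi_\lambda$ be the homomorphism that Lemma
\ref{lem:susp} associates with $p$ and $\lambda q$.

Lemma \ref{lem:bott} provides a $2\times2$ projection $b_\infty+f$ over
the unitization of $\sW$, with $b_\infty$ constant and
$f=\sum\hbar^jf_j\in\M_2(\sW)$, such that the numbers
$c_j=\frac1{2\pi}\iint\tr f_j\,dt\,du$ satisfy $c_1=\pm1$. Then
$p_\lambda=b_\infty+\Phi_\lambda(f)$ is a projection in
$\sS'^{\,0}(E\otimes\C^2)$. The fibres of $\G'$ have odd dimension, so
$\res'(p_\lambda)\in\sD'$ by Proposition \ref{prop:odd}.

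Integration over $\T$ maps $\sD'$ into $\sD$. To see this, note that
the sections of the Lie algebroid of $\G'$ are generated as a module by
$\partial_t$ and by generators $X_i$ of $C^\infty(M;L)$. So an element
of $\sD'$ has the form
$\mathcal L_{\partial_t}\omega_0+\sum_i\mathcal L_{X_i}\omega_i$, and
its integral is $\sum_i\mathcal L_{X_i}\int_\T\omega_i$.

Formula \eqref{eq:susp} now gives
\begin{equation}
 \sum_{j=0}^{n+1}c_j\lambda^{1-j}\res\big(pq^{1-j}\big)\in\sD
 \qquad\text{for all }\lambda>0 .
\end{equation}
The powers of $\lambda$ are linearly independent, so each term lies in
$\sD$. The term with $j=1$ is $\pm\res(p)$.
\end{proof}

\section{Eta functions and families}\label{sec:eta}

By Theorem \ref{thm:main}, $\Res=\nu\circ\res$ vanishes on projections
of order zero for every choice of $\nu$. For the examples (a)--(c) this
reads as follows.

\begin{cor}\label{cor:examples}
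The noncommutative residue vanishes on all matrix projections of order
zero in the symbol algebra of
\begin{itemize}
\item[(a)] Connes' calculus for an action of $\R^n$ on a unital
$C^*$-algebra with an invariant trace, in particular for every
noncommutative torus;
\item[(b)] the projective calculus on a closed manifold of any
dimension;
\item[(c)] the leafwise calculus on a closed foliated manifold with an
invariant transverse measure.
\end{itemize}
\end{cor}

To pass to eta functions we use Seeley's theorem on complex powers, in
the following form. Let $\Tr$ be the operator trace on a noncommutative
torus, or Connes' trace on a measured foliation. Let $\Delta$ be a
positive invertible elliptic classical $\psi$do of order $2m>0$. Then
$\Delta^{-w}$ is a classical $\psi$do of order $-2mw$, up to a
smoothing operator, and it has finite trace for $\Re w>n/2m$. For a
classical $\psi$do $P$ the function $\Tr(P\Delta^{-w})$ continues
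meromorphically to $\C$. Its poles are simple, and its residue at a
point $w$ where $P\Delta^{-w}$ has integer order is
\begin{equation}\label{eq:seeley}
 \frac1{2m}\Res\big(P\Delta^{-w}\big).
\end{equation}
See \cite{LNP16}, \cite{LP20}, \cite{Po20} for noncommutative tori, and
\cite{Va01}, \cite{Va06} for foliations.

\begin{cor}\label{cor:eta}
\textup{(i)} Let $D$ be a self-adjoint elliptic classical $\psi$do of
order $m>0$ on $\sA_\theta^N$, with $n$ and $\theta$ arbitrary. Then
$\eta(D,s)$ is regular at $s=0$.

\textup{(ii)} Let $D$ be a formally self-adjoint leafwise elliptic
differential operator of order $m>0$ on a closed foliated manifold with
an invariant transverse measure. Then
$\Tr\big(1_{\{|D|\ge1\}}D|D|^{-s-1}\big)$ continues meromorphically to
$\C$ and is regular at $s=0$.
\end{cor}

The cut-off in (ii) is needed because the spectrum may accumulate at
zero. Moving it changes the function by an entire function.

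\begin{proof}
(i) Let $\Delta$ be the sum of $D^2$ and the orthogonal projection onto
$\ker D$, which is smoothing. Then
$\eta(D,s)=\Tr(D\Delta^{-(s+1)/2})$. By \eqref{eq:seeley} the residue
at $s=0$ is $\Res(F)/m$, where $F$ is the symbol of $D\Delta^{-1/2}$.
Since $F$ has order zero and $F^2=1$, Corollary \ref{cor:examples}
gives $\Res(F)=2\Res(\frac12(1+F))=0$.

(ii) Put $\Delta=1+D^2$ and $w=(s+1)/2$. For real $\lambda$ the
binomial series gives
\[
 1_{\{|\lambda|\ge1\}}\lambda|\lambda|^{-s-1}
 =\sum_{k<K}\binom{w+k-1}{k}\frac{\lambda}{(1+\lambda^2)^{w+k}}
 +O\big((1+|\lambda|)^{-\Re s-2K}\big),
\]
locally uniformly in $s$. With $D$ in place of $\lambda$, the trace of
the remainder is holomorphic for $\Re s>n/m-2K$. This gives the
continuation. By \eqref{eq:seeley}, the residue at $s=0$ is
$\Res(F)/m$, where $F$ is the symbol
\[
 F=\sum_{k\ge0}\binom{k-\frac12}{k}D\Delta^{-k-\frac12}
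 =D\Delta^{-\frac12}\big(1-\Delta^{-1}\big)^{-\frac12}.
\]
Again $F^2=1$, and we conclude as before.
\end{proof}

The theorem extends to families. A smooth family $p$ of projections in
$\M_N(\sS^0(E))$, parametrized by a closed manifold $B$, has the
Chern--Weil classes
\begin{equation}
 w_k(p)=\big[\Res\big(p\,(dp)^{2k}\big)\big]\in H^{2k}(B;\C).
\end{equation}
In the ordinary calculus these include the Wodzicki--Chern classes of
bundles whose structure group consists of the invertible $\psi$dos of
order zero. Their vanishing is conjectured in \cite{LRST11}; Perrot's
work \cite{Pe13} on the cyclic cohomology of symbols on a closed
manifold is closely related to that case.

\begin{cor}
All the classes $w_k(p)$ vanish.
\end{cor}

\begin{proof}
As in \eqref{eq:resstar}, $w_k$ defines a homomorphism on
$K_0(C(B)\otimes\fB(E))$, natural for smooth maps of $B$. By the
K\"unneth theorem \cite{Bla98}, this group is rationally generated by
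products $x\times y$ with $x\in K^i(B)$, $y\in K_i(\fB(E))$, $i=0,1$.

For $i=0$ it suffices to consider $e\otimes p$, with $e$ a matrix
projection over $C^\infty(B)$ and $p$ independent of the parameter.
Then $w_k(e\otimes p)=[\tr e(de)^{2k}]\Res(p)=0$ by Theorem
\ref{thm:main}.

For $i=1$, naturality reduces us to $B=U(l)$ and the tautological class
$x$. The pull-back of $x$ under the multiplication
$U(l)\times U(l)\to U(l)$ is the sum of its pull-backs from the two
factors. So $w_k(x\times y)$ is primitive. Nonzero primitive classes in
$H^*(U(l);\C)$ have odd degree, and hence $w_k(x\times y)=0$.
\end{proof}

Theorem \ref{thm:main} does not extend from $\sS^0(E)$ to $\sS(E)$, as
Proposition \ref{prop:orderone} shows. We have not determined which
values the residue takes on projections of positive order.

\appendix
\section{Three computations}

\begin{lemma}\label{lem:words}
Let $\Theta$ be a complex polynomial in noncommuting variables $X_i$.
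If $\tr\Theta$ vanishes on all tuples of square matrices of every size,
then $\Theta$ is a sum of commutators.
\end{lemma}

\begin{proof}
This is well known; we recall the argument. By scaling the variables we
may assume that $\Theta$ is homogeneous of degree $l$, and the case
$l=0$ is clear. Given a word $w=X_{i_1}\cdots X_{i_l}$, substitute
$X_i=\sum_{a:\,i_a=i}E_{a,a+1}$, where the $E_{ab}$ are the matrix
units indexed by $\Z/l$. The cyclic rotations of $w$ then have the same
positive trace, and all other words of length $l$ have trace zero. So
the coefficients of $\Theta$ sum to zero over each class of rotations.
Two rotations of a word differ by a commutator.
\end{proof}

\begin{lemma}\label{lem:bott}
There are $b_\infty\in\M_2(\C)$ and $f=\sum\hbar^jf_j\in\M_2(\sW)$ such
that $b_\infty+f$ is a projection and
$\iint\tr f_1\,dt\,du=\pm2\pi$.
\end{lemma}

\begin{proof}
Let $b$ be a smooth map of degree one from $\T\times\R$ to the sphere
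of orthogonal rank one projections in $\C^2$, equal to a constant
$b_\infty$ outside a disc. Formula \eqref{eq:lift}, for the product
\eqref{eq:moyal}, lifts $b$ to a projection $b_\infty+f$ with
$f_0=b-b_\infty$. Comparing coefficients of $\hbar$ gives the pointwise
identity
\[
 f_1=bf_1+f_1b-i\,\partial_ub\,\partial_tb .
\]
Multiply by $1-2b$ and take the trace. Using
$(1-b)\partial_ub=(\partial_ub)b$, we obtain
\[
 \tr f_1=-i\tr\big((1-2b)\,\partial_ub\,\partial_tb\big)
 =i\tr\big(b\,[\partial_ub,\partial_tb]\big).
\]
Up to sign, the integral of the last expression is $2\pi$ times the
Chern number of $b$.
\end{proof}

\begin{prop}\label{prop:orderone}
In the ordinary calculus on the circle there is a $2\times2$ symbol $p$
of order one with $p^2=p$ and $\int_\T\res(p)=1/2\pi i$.
\end{prop}

\begin{proof}
For $\xi<0$ put $p=\operatorname{diag}(0,1)$. For $\xi>0$ we work on
$[0,1]$. Choose smooth functions $\chi,\psi$ with disjoint supports,
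such that $\chi=1$ near $0$ and $\psi=1$ near $1$. Put
\[
 a=\chi+\psi\xi,\qquad b=\chi+\psi\xi^{-1},\qquad
 R_0=1-ba,\qquad R_1=1-ab .
\]
The symbols $R_0,R_1$ have order zero and vanish near both endpoints.
We use the familiar formula for an index projection:
\[
 p=\begin{pmatrix}R_0\\ a\end{pmatrix}
 \begin{pmatrix}R_0&(1+R_0)b\end{pmatrix}
 =\begin{pmatrix}R_0^2&R_0(1+R_0)b\\ aR_0&1-R_1^2\end{pmatrix}.
\]
The product of the row and the column in the opposite order is $1$, so
$p^2=p$. Near both endpoints $p=\operatorname{diag}(0,1)$, so $p$ is a
symbol on the circle.

We have $\tr p=1+R_0^2-R_1^2=1+[a,c]$, where
$c=2b-bab=\sum_{j\le0}c_j\xi^j$. By \eqref{eq:prod}, the coefficient of
$\xi^{-1}$ in $[a,c]$ is $-i(\psi c_{-1})'$. Near $0$ we have $\psi=0$,
and near $1$ we have $\psi=1$ and $c=\xi^{-1}$. Hence
$\int_\T\res(p)=-i/2\pi$.
\end{proof}

\begin{thebibliography}{LRST11}

\bibitem[APS76]{APS76} M. F. Atiyah, V. K. Patodi and I. M. Singer,
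\emph{Spectral asymmetry and Riemannian geometry. III}, Math. Proc.
Cambridge Philos. Soc. \textbf{79} (1976), 71--99.

\bibitem[BF86]{BF86} J.-M. Bismut and D. S. Freed, \emph{The analysis
of elliptic families. II}, Comm. Math. Phys. \textbf{107} (1986),
103--163.

\bibitem[Bla98]{Bla98} B. Blackadar, \emph{$K$-theory for operator
algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem[Co80]{Co80} A. Connes, \emph{$C^*$-alg\`ebres et g\'eom\'etrie
diff\'erentielle}, C. R. Acad. Sci. Paris \textbf{290} (1980),
A599--A604.

\bibitem[ENN96]{ENN96} G. A. Elliott, T. Natsume and R. Nest, \emph{The
Atiyah--Singer index theorem as passage to the classical limit in
quantum mechanics}, Comm. Math. Phys. \textbf{182} (1996), 505--533.

\bibitem[FK15]{FK15} A. Fathi and M. Khalkhali, \emph{On certain
spectral invariants of Dirac operators on noncommutative tori},
arXiv:1504.01174.

\bibitem[FW11]{FW11} F. Fathizadeh and M. W. Wong, \emph{Noncommutative
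residues for pseudo-differential operators on the noncommutative
two-torus}, J. Pseudo-Differ. Oper. Appl. \textbf{2} (2011), 289--302.

\bibitem[Fe96]{Fe96} B. Fedosov, \emph{Deformation quantization and
index theory}, Akademie Verlag, 1996.

\bibitem[Ga07]{Ga07} A. Gaarde, \emph{Non-commutative residue of
projections in Boutet de Monvel's calculus}, arXiv preprint, 2007.

\bibitem[Gi79]{Gi79} P. B. Gilkey, \emph{The residue of the local eta
function at the origin}, Math. Ann. \textbf{240} (1979), 183--189.

\bibitem[Gi81]{Gi81} P. B. Gilkey, \emph{The residue of the global
$\eta$ function at the origin}, Adv. Math. \textbf{40} (1981),
290--307.

\bibitem[Gi95]{Gi95} P. B. Gilkey, \emph{Invariance theory, the heat
equation, and the Atiyah--Singer index theorem}, 2nd ed., CRC Press,
1995.

\bibitem[LRST11]{LRST11} A. Larra\'in-Hubach, S. Rosenberg, S. Scott
and F. Torres-Ardila, \emph{Characteristic classes and zeroth order
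pseudodifferential operators}, Contemp. Math. \textbf{535} (2011),
141--158.

\bibitem[LP20]{LP20} G. Lee and R. Ponge, \emph{Functional calculus for
elliptic operators on noncommutative tori, I}, J. Pseudo-Differ. Oper.
Appl. \textbf{11} (2020), 935--1004.

\bibitem[LNP16]{LNP16} C. L\'evy, C. Neira Jim\'enez and S. Paycha,
\emph{The canonical trace and the noncommutative residue on the
noncommutative torus}, Trans. Amer. Math. Soc. \textbf{368} (2016),
1051--1095.

\bibitem[MMS06]{MMS06} V. Mathai, R. B. Melrose and I. M. Singer,
\emph{Fractional analytic index}, J. Differential Geom. \textbf{74}
(2006), 265--292.

\bibitem[NWX99]{NWX99} V. Nistor, A. Weinstein and P. Xu,
\emph{Pseudodifferential operators on differential groupoids}, Pacific
J. Math. \textbf{189} (1999), 117--152.

\bibitem[Pe13]{Pe13} D. Perrot, \emph{Pseudodifferential extension and
Todd class}, Adv. Math. \textbf{246} (2013), 265--302.

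\bibitem[Po20]{Po20} R. Ponge, \emph{Noncommutative residue and
canonical trace on noncommutative tori. Uniqueness results}, SIGMA
\textbf{16} (2020), 061.

\bibitem[Ra93]{Ra93} M. Ramachandran, \emph{Von Neumann index theorems
for manifolds with boundary}, J. Differential Geom. \textbf{38} (1993),
315--349.

\bibitem[SS10]{SS10} J. Seiler and A. Strohmaier, \emph{On the
noncommutative residue for projective pseudodifferential operators},
arXiv:1005.3953.

\bibitem[Va01]{Va01} S. Vassout, \emph{Feuilletages et r\'esidu non
commutatif longitudinal}, thesis, Universit\'e Paris VI, 2001.

\bibitem[Va06]{Va06} S. Vassout, \emph{Unbounded pseudodifferential
calculus on Lie groupoids}, J. Funct. Anal. \textbf{236} (2006),
161--200.

\bibitem[Wi80]{Wi80} H. Widom, \emph{A complete symbolic calculus for
pseudodifferential operators}, Bull. Sci. Math. \textbf{104} (1980),
19--63.

\bibitem[Wo84]{Wo84} M. Wodzicki, \emph{Local invariants of spectral
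asymmetry}, Invent. Math. \textbf{75} (1984), 143--177.

\end{thebibliography}

\end{document}
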